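\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Entanglement between a dephasing qubit and a thermal bosonic environment of any size -- negativity and optimal bounds on the entanglement cost}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We quantify analytically the entanglement between an initially pure qubit and a thermal bosonic bath which dephases it. The results hold for any number of modes, coupling, temperature and time. We bound the negativity from both sides by sums over modes which converge in the continuum limit. Contrary to an earlier numerical prediction, it does not vanish for large environments, and at high temperature it decays as $1/T$ with an explicit coefficient. We then find the best possible upper and lower bounds on the concurrence, the entanglement of formation and the entanglement cost at a given fidelity $e^{-v}$ between the two conditional states of the bath. The lower bounds are integrals of theta functions and follow from a sharp uncertainty relation on a lattice. For $v\le 2$ the relative gap between the bounds is at most $40v^{-2}e^{-\pi^2/v}$. This fixes the entanglement cost to one part in $10^4$ whenever the qubit retains $70\%$ of its coherence, and to all orders in $1/T$.
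\end{abstract}

\maketitle

\section{Introduction}

When the environment is mixed, the decoherence of a qubit does not reveal how much entanglement has been created, or even whether any has \cite{eisert02,pernice11,roszak15}. For pure dephasing of an initially pure qubit the second question has a simple answer. The joint state is entangled exactly when the two states of the environment conditional on the qubit pointer states differ \cite{roszak15}. The first question is harder. Even for a thermal bosonic bath, where the dynamics is exactly solvable, the joint state is non-Gaussian and of infinite rank.

Salamon and Roszak \cite{salamon17} addressed it numerically for an exciton coupled to $n$ phonon modes, with couplings tuned so that the decoherence does not depend on $n$. They proved that at zero temperature the entanglement is then also independent of $n$. For $T>0$ they inferred from a fit that the negativity falls as $1/n$ and disappears for a continuous bath. They also reported a $1/T^3$ dependence at high temperature.

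Other work has provided witnesses and substitutes for the standard measures. Pernice and Strunz \cite{pernice11} gave a sufficient condition for a negative partial transpose which applies to a continuous bath. Witnesses have also been constructed for a single damped mode \cite{tufarelli12}, for excitonic qubits \cite{rzepkowski20} and for mixed initial qubit states \cite{strzalka26}. The criteria of Refs.~\cite{pernice11,rzepkowski20} already show that entanglement can be present in the continuum, but not how much. Strza{\l}ka \emph{et al.} \cite{strzalka20} conjectured that the amount is proportional to $1-F$, where $F$ is the fidelity of the conditional states. Roszak \cite{roszak20} proposed a measure of this form, tailored to pure dephasing. Most recently, Adesso and Fang \cite{adesso26} proved that the entanglement cost of any qubit-qudit state equals its entanglement of formation. This leaves a minimization over decompositions, which to our knowledge has not been evaluated for a dephasing thermal bath, even with one mode.

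We study the standard measures directly, for the model of Ref.~\cite{salamon17} with arbitrary frequencies and couplings, and obtain two main results. The first, eq.~(\ref{negbounds}), is a two-sided bound on the negativity. It excludes the $1/n$ law and gives the exact high-temperature asymptotics. The second, eq.~(\ref{main}), gives the optimal upper and lower bounds on the concurrence and the entanglement cost in terms of $F$. These quantities turn out not to be functions of $F$ alone, but $F$ determines them up to a relative error which is exponentially small in $1/|\ln F|$. The size of the environment can affect them only within this error.

Sec.~\ref{sec2} describes the model and Sec.~\ref{sec3} the entanglement measures. In Sec.~\ref{sec4} we prove the uncertainty relation on which the second result rests. Sec.~\ref{sec5} contains the results on size and temperature dependence, and Sec.~\ref{sec6} concludes.

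\section{The system and the evolution \label{sec2}}

We consider a qubit and $n$ bosonic modes with the Hamiltonian
\begin{equation}
H=\epsilon|1\rangle\langle1|+\sum_k\hbar\omega_kb_k^\dagger b_k
+|1\rangle\langle1|\sum_k(f_k^*b_k+f_kb_k^\dagger).
\end{equation}
The qubit starts in $\alpha|0\rangle+\beta|1\rangle$ and the bath in its thermal state $R$. We write $a_0=|\alpha|^2$, $a_1=|\beta|^2$ and $\kappa=2\sqrt{a_0a_1}$. Up to local unitaries, the state at time $t$ is \cite{salamon17}
\begin{equation}
\sigma=JRJ^\dagger,\qquad
J=\sqrt{a_0}\,|0\rangle\otimes\openone+\sqrt{a_1}\,|1\rangle\otimes u .
\label{state}
\end{equation}
Here $u=\exp\sum_k(z_kb_k^\dagger-z_k^*b_k)$ is the displacement by $z_k=f_k(1-e^{-i\omega_kt})/\hbar\omega_k$.

With $\nu_k=\coth(\hbar\omega_k/2k_BT)$, we define three sums,
\begin{gather}
\Gamma=\sum_k|z_k|^2\nu_k,\qquad v=\sum_k\frac{|z_k|^2}{\nu_k},\nonumber\\
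\zeta=2\sum_k|z_k|^2\sinh\frac{\hbar\omega_k}{k_BT}.
\label{sums}
\end{gather}
The degree of qubit coherence is $|\Tr uR|=e^{-\Gamma/2}$, and $v\le\Gamma$. We assume $\kappa>0$ and $v>0$, since otherwise $\sigma$ is a product state.

\subsection{Collective quadratures \label{sec2a}}

Choose the quadratures $[\hat x_k,\hat p_k]=i$ of each mode so that $u=e^{iX}$, and introduce a variable $P$ conjugate to $X$,
\begin{equation}
X=\sqrt2\sum_k|z_k|\hat x_k,\qquad
P=\frac{1}{\sqrt2\,v}\sum_k\frac{|z_k|}{\nu_k}\hat p_k .
\end{equation}
Then $[X,P]=i$ and $u^\dagger Pu=P+1$. Each quadrature has thermal variance $\nu_k/2$. Hence $P$ has variance $1/4v$ in the state $R$, with probability density
\begin{equation}
\varrho(p)=\sqrt{2v/\pi}\;e^{-2vp^2}.
\label{pdist}
\end{equation}

The thermal state of mode $k$ is a Gaussian mixture of pure squeezed states, displaced along $\hat x_k$, with variances $1/2\nu_k$ in $\hat x_k$ and $\nu_k/2$ in $\hat p_k$. In every product of such states $X$ has variance $v$. So $R$ is a mixture of pure states which all satisfy
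\begin{equation}
|\langle\phi|u|\phi\rangle|=e^{-v/2}.
\label{gauss}
\end{equation}
We call this the Gaussian decomposition, as in Ref.~\cite{wolf04}.

These two facts reproduce the known fidelity of displaced thermal states. The square root of $F=F(R,uRu^\dagger)$ is at least $e^{-v/2}$ by joint concavity and eq.~(\ref{gauss}). It is at most $e^{-v/2}$ by monotonicity under a measurement of $P$. Thus $F=e^{-v}$, and the measure of Ref.~\cite{roszak20} equals $\kappa^2(1-e^{-v})$.

\subsection{Discretization \label{sec2b}}

In Ref.~\cite{salamon17} the modes fill a fixed band $[\omega_{\min},\omega_{\max}]$ with $\omega_{\min}>0$, and the couplings keep $\Gamma$ independent of $n$. For any such family of baths,
\begin{equation}
v\ge\Gamma\tanh^2(\hbar\omega_{\min}/2k_BT),
\label{floor}
\end{equation}
so $v$ stays away from zero as $n$ grows. Suppose moreover that the weights $|f_k/\hbar\omega_k|^2$ converge weakly to a density $\mathcal J(\omega)$ on the band. Then all three sums converge, and in particular
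\begin{equation}
v\to2\int d\omega\,\mathcal J(\omega)(1-\cos\omega t)\tanh\frac{\hbar\omega}{2k_BT}.
\label{cont}
\end{equation}
Statements about the continuum below refer to this limit.

\section{Entanglement measures \label{sec3}}

The negativity $N$ is the trace of the negative part of the partially transposed state. It is convex, and the distillable entanglement obeys $E_D\le\log_2(1+2N)$ \cite{vidal02}.

The concurrence $C$ and the entanglement of formation $E_F$ are infima of average pure-state entanglement over all decompositions, discrete or continuous \cite{bennett96,wootters98}. The decompositions of $\sigma$ are exactly the images under $J$ of the decompositions of $R$. If $|\langle\phi|u|\phi\rangle|=\xi$, the state $J|\phi\rangle$ has entanglement
\begin{equation}
G(\xi)=\Phi\big(\kappa\sqrt{1-\xi^2}\big).
\label{G}
\end{equation}
Here $\Phi(c)=c$ for the concurrence. For the entropy, $\Phi(c)=\mathcal E(c)=h[(1+\sqrt{1-c^2})/2]$, with $h$ the binary entropy in bits. In both cases $\Phi$ is increasing and convex \cite{wootters98}, while $G$ is decreasing and strictly concave on $[0,1]$. We also use
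\begin{equation}
\mathcal E(\lambda c)\ge\lambda^2\mathcal E(c),\qquad 0\le\lambda\le1 .
\label{scal}
\end{equation}
This holds because $d\mathcal E/d(c^2)=\operatorname{artanh}(y)/(2y\ln2)$, with $y=\sqrt{1-c^2}$, decreases with $c$.

The entanglement cost $E_C$ is the rate of Bell pairs needed to prepare many copies of $\sigma$ by local operations and classical communication. It equals $\lim_m E_F(\sigma^{\otimes m})/m$ whenever one subsystem has finite entropy, also in infinite dimension \cite{yamasaki24}. For our states
\begin{equation}
E_C(\sigma)=E_F(\sigma).
\label{add}
\end{equation}
Since Ref.~\cite{adesso26} is finite dimensional, we recall the older argument of Refs.~\cite{shor02,vdc02}, which applies here.

In any pure state $J^{\otimes m}|\phi\rangle$, the joint state of the qubits $Q_1,\dots,Q_m$ can be produced by measuring $X_1,\dots,X_m$ on $\phi$ and preparing $\sqrt{a_0}|0\rangle+\sqrt{a_1}e^{iX_i}|1\rangle$. The chain rule and data processing give
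\begin{equation}
S(Q_1\dots Q_m)\ge\sum_iS(Q_i|X_1\dots X_{i-1}).
\end{equation}
Given the earlier outcomes, the $i$th bath is in some state $R'$. By concavity, the entropy of $Q_i$ is then at least $E_F(JR'J^\dagger)$. The states $R'$ average to $R$ over the outcomes and over a decomposition of $R^{\otimes m}$. Convexity of $E_F$ gives $E_F(\sigma^{\otimes m})\ge mE_F(\sigma)$, and product decompositions give the converse.

\section{Uncertainty relation on a lattice \label{sec4}}

The operator $u$ connects only values of $P$ which differ by an integer. This suggests splitting the real line into lattices $p+\mathbb Z$, as in the Zak representation \cite{zak67}. On each lattice we need a sharp relation between the variance of $u$ and the distribution of $P$. Uncertainty relations for shift operators have been studied, e.g., in Refs.~\cite{massar08,busch16}, but we have not found the following one in the literature.

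Fix $v>0$ and a real $p$. Let $\psi_j\propto e^{-v(p+j)^2}$, $j\in\mathbb Z$, with $\sum_j\psi_j^2=1$. For a non-negative sequence with $\sum_j\phi_j^2=1$, put
\begin{equation}
\xi=\sum_j\phi_j\phi_{j+1},\quad
\mu=e^{-v}\sum_j\phi_j^2\cosh[2v(p+j)].
\label{ximu}
\end{equation}
Let $\xi_0\in(0,1)$ be the value of $\xi$ for $\phi=\psi$. We prove that
\begin{equation}
\sqrt{1-\xi^2}\,\sqrt{1-\xi_0^2}\;\ge\;1-\xi_0\mu ,
\label{ur}
\end{equation}
with equality for $\phi=\psi$.

\subsection{Reduction to a quadratic form}

We may take $|p|\le1/2$ and, by truncation, $\phi$ of finite support. Rearrange the $\phi_j$ so that they decrease with $|p+j|$. This does not increase $\mu$. It does not decrease $\xi$ either, because the alternating arrangement $\phi_0\ge\phi_{\pm1}\ge\phi_{\mp1}\ge\phi_{\pm2}\ge\dots$ maximizes $\sum_j\phi_j\phi_{j+1}$ (Theorem 371 of Ref.~\cite{hlp}). It is therefore enough to treat sequences which are non-increasing on both sides of $j=0$.

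Write $\xi=\cos\theta$ and $\xi_0=\cos\theta_0$, with angles in $(0,\pi/2]$, and put
\begin{equation}
m_j=\psi_j\psi_{j+1},\quad r_j=\frac{\psi_{j+1}}{\psi_j},\quad g_j=\frac{\phi_j}{\psi_j}.
\end{equation}
Then $r_{j+1}=e^{-2v}r_j$ and $e^{-v}\cosh[2v(p+j)]=(r_j+1/r_{j-1})/2$. It follows that
\begin{equation}
\mu-\xi=\tfrac12\sum_jm_j(g_j-g_{j+1})^2 .
\label{dir}
\end{equation}
In particular $\mu=\xi_0$ for $\phi=\psi$, which gives the equality case.

Define $s_j$ by $m_js_j=\sum_{i\le j}(\xi_0\psi_i^2-m_{i-1})$. This is the unique solution of
\begin{equation}
m_js_j+m_{j-1}(1-s_{j-1})=\xi_0\psi_j^2
\label{rec}
\end{equation}
for which $m_js_j\to0$ as $j\to\pm\infty$. Let $w_j=r_js_j/\xi_0$. The reflection $(p,j)\to(-p,-j)$ replaces $r$ by $1/r$ and $s$ by $1-s$ on each bond $(j,j+1)$. By eq.~(\ref{rec}) it replaces $w_0$ by $1-w_0$.

We claim that
\begin{equation}
\frac{\xi_0}{\xi_0+r_j}\le s_j\le\frac1{1+\xi_0r_j}.
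\label{sb}
\end{equation}
Denote the right-hand side by $\bar s_j$ and let $d_j=m_j(\bar s_j-s_j)$. Equation (\ref{rec}) gives
\begin{align}
d_j-d_{j-1}={}&\psi_j^2\,r_{j-1}\bar s_j\bar s_{j-1}\nonumber\\
&\times\big[e^{-2v}-\xi_0^2+e^{-2v}\xi_0(1-\xi_0^2)r_{j-1}\big].
\end{align}
The bracket decreases with $j$, so the increments of $d_j$ can change sign only from positive to negative. Since $d_j\to0$ at both ends, $d_j\ge0$. This is the upper bound, and the lower bound follows by reflection.

In particular $0<s_j<1$. Define positive numbers $x_j,y_j$ by
\begin{equation}
x_j^2=\frac{w_j}{1-s_j},\qquad x_jy_j=\frac1{\xi_0}.
\end{equation}
Then eq.~(\ref{sb}) says that $1\le x_j,y_j\le1/\xi_0$.

Multiplying eq.~(\ref{rec}) by $g_j^2$ and summing gives
\begin{equation}
\xi_0=\sum_jm_j[s_jg_j^2+(1-s_j)g_{j+1}^2].
\label{norm}
\end{equation}
Subtracting $\xi=\sum_jm_jg_jg_{j+1}$ gives
\begin{equation}
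\xi_0-\xi=\sum_jm_j(g_j-g_{j+1})[s_jg_j-(1-s_j)g_{j+1}].
\end{equation}
By the Cauchy-Schwarz inequality and eq.~(\ref{dir}),
\begin{equation}
(\xi_0-\xi)^2\le2\xi_0(\mu-\xi)D,
\label{cs}
\end{equation}
where
\begin{align}
D&=\xi_0^{-1}\sum_jm_j[s_jg_j-(1-s_j)g_{j+1}]^2\nonumber\\
&=\sum_js_j(1-s_j)(x_j\phi_j-y_j\phi_{j+1})^2 .
\label{D}
\end{align}
We show in the next two subsections that
\begin{equation}
D\le\sin^2\frac{\theta+\theta_0}2 .
\label{goal}
\end{equation}
Since $|\xi_0-\xi|=2\sin\frac{\theta+\theta_0}2\,|\sin\frac{\theta-\theta_0}2|$, eqs.~(\ref{cs}) and (\ref{goal}) give $1-\cos(\theta-\theta_0)\le\xi_0(\mu-\xi)$. This is eq.~(\ref{ur}).

\subsection{The case $\xi_0\ge4/5$}

The sequences $(\phi_j-\phi_{j+1})/2$ and $(\phi_j+\phi_{j+1})/2$ have norms $\sin(\theta/2)$ and $\cos(\theta/2)$. Moreover $s_j(1-s_j)\le1/4$, $x_j+y_j\le1/\xi_0+1$ and $|x_j-y_j|\le1/\xi_0-1$. The triangle inequality applied to eq.~(\ref{D}) gives
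\begin{equation}
\sqrt D\le\frac{1+\xi_0}{2\xi_0}\sin\frac\theta2+\frac{1-\xi_0}{2\xi_0}\cos\frac\theta2 .
\end{equation}
After division by $\cos(\theta/2)$, both this bound and $\sin\frac{\theta+\theta_0}2$ are affine in $\tan(\theta/2)\in[0,1]$. It suffices to compare them at the endpoints. At $0$ we need $1-\xi_0\le2\xi_0^2$, which is true. At $1$ we need $\xi_0^2(1+\sin\theta_0)\ge1$. With $S=\sin\theta_0\le3/5$, the left-hand side equals $1+S(1-S-S^2)\ge1$.

\subsection{The case $\xi_0\le4/5$}

Let $c=(1-\sin\theta_0)/2\le1/5$, so that $\xi_0^2=4c(1-c)$. Equations (\ref{norm}) and (\ref{D}) give
\begin{equation}
1-D=\sum_j(A_j\phi_j+B_j\phi_{j+1})^2,
\end{equation}
with $A_j=(1-s_j)x_j$ and $B_j=s_jy_j$. For $j\ge0$ define
\begin{align}
\Lambda_j={}&2(A_j\phi_j+B_j\phi_{j+1})^2-2\phi_{j+1}^2\nonumber\\
&+\big(\sqrt c\,\phi_j-\sqrt{1-c}\,\phi_{j+1}\big)^2 .
\end{align}
Since $A_j+B_j\ge1$ and $\phi_j\ge\phi_{j+1}$, we have $\Lambda_j\ge0$. On the central bond we need the stronger estimate
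\begin{equation}
\Lambda_0\ge4cw_0\phi_0^2 .
\label{central}
\end{equation}

To prove it, drop the index $0$ and write $\phi_1=\chi\phi_0$ with $0\le\chi\le1$. First, $A=w/x\ge\xi_0w$. Second, $r_0\le1$ implies $s\ge\xi_0w$, so that
\begin{align}
A+B-1&=(1-s)(x-1)+s(y-1)\nonumber\\
&\ge w\,(2/x-1/x^2-\xi_0)\ge w\,\xi_0(1-\xi_0).
\end{align}
The last step uses $\xi_0\le1/x\le1$. With $\ell=\xi_0\chi\in[0,4/5]$, these two bounds give $A+B\chi\ge\chi+\xi_0w(1-\ell)$. Therefore
\begin{align}
\frac{\Lambda_0}{\phi_0^2}&\ge4w\ell(1-\ell)+2\xi_0^2w^2(1-\ell)^2+\frac{(2c-\ell)^2}{4c}\nonumber\\
&\ge w(1-\ell)\big(4\ell+\tfrac52|2c-\ell|\big).
\end{align}
Here we applied the arithmetic-geometric mean inequality to the last two terms and used $\sqrt{8(1-c)}\ge5/2$.

The coefficient of $w$ is concave in $\ell$ on each of the intervals $[0,2c]$ and $[2c,4/5]$. Its values at $\ell=0$, $2c$ and $4/5$ are $5c$, $8c(1-2c)$ and $26/25-c$. Each is at least $4c$, which proves eq.~(\ref{central}).

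Hence $\sum_{j\ge0}\Lambda_j\ge4cw_0\phi_0^2$. By reflection, the corresponding sum over the bonds to the left of $j=0$ is at least $4c(1-w_0)\phi_0^2$. We add the two sums and expand the last square in each $\Lambda_j$. The terms $c(\phi_j^2-\phi_{j+1}^2)$ telescope, leaving
\begin{equation}
2(1-D)\ge1+\xi_0\xi-\phi_0^2\sin\theta_0 .
\end{equation}
Finally, the Cauchy-Schwarz inequality gives
\begin{equation}
\phi_0^2=\tfrac12\sum_j|\phi_j^2-\phi_{j+1}^2|\le2\sin\frac\theta2\cos\frac\theta2=\sin\theta .
\end{equation}
Thus $2(1-D)\ge1+\cos(\theta+\theta_0)$, which is eq.~(\ref{goal}). This completes the proof of eq.~(\ref{ur}).

\section{Results: Qubit-environment entanglement generation \label{sec5}}

\subsection{Dependence on environment size -- negativity}

For any number of modes and any $T>0$, the negativity of $\sigma$ satisfies
\begin{equation}
a_0a_1(1-e^{-4v})\le N(1+N)\le a_0a_1(e^\zeta-1).
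\label{negbounds}
\end{equation}
The sum $\zeta$ also appears in the entanglement criterion of Ref.~\cite{pernice11}. At low temperature a better upper bound is $N\le\sqrt{a_0a_1(1-e^{-v})}$, which follows from convexity and eq.~(\ref{gauss}).

To derive eq.~(\ref{negbounds}), let $R_j=u^jRu^{-j}$. Transpose the qubit in eq.~(\ref{state}) and conjugate with $\operatorname{diag}(\openone,u)$. The result has the same spectrum as the partial transpose and reads
\begin{equation}
M=\begin{pmatrix}a_0R_0&\sqrt{a_0a_1}\,R_1\\ \sqrt{a_0a_1}\,R_1&a_1R_2\end{pmatrix}.
\end{equation}
Its negative and positive parts have traces $N$ and $1+N$.

For the lower bound, measure $P$ in each block. This preserves the trace and cannot increase the trace norm. It replaces $R_j$ by $\varrho(p-j)$, and eq.~(\ref{pdist}) gives $\varrho(p)\varrho(p-2)=e^{-4v}\varrho(p-1)^2$. The resulting $2\times2$ matrix therefore has eigenvalues $\lambda_+>0$ and $-\lambda_-<0$, with
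\begin{equation}
\lambda_+\lambda_-=a_0a_1(1-e^{-4v})\varrho(p-1)^2 .
\end{equation}
Since $N\ge\int\lambda_-dp$ and $1+N\ge\int\lambda_+dp$, the Cauchy-Schwarz inequality gives the left half of eq.~(\ref{negbounds}).

For the upper bound, we first show that
\begin{equation}
\begin{pmatrix}R_0&R_1\\R_1&e^\zeta R_2\end{pmatrix}\ge0 .
\label{pos}
\end{equation}
Consider one mode, with $q=e^{-\hbar\omega/k_BT}$ and unnormalized coherent states $|y)=e^{yb^\dagger}|0\rangle$. Normal ordering gives
\begin{equation}
(x|R_j|y)=(1-q)\,e^{x^*y-(1-q)(x-jz)^*(y-jz)} .
\end{equation}
Put $d=(1-q)z/q$ and $K_j(y)=e^{(1-q)(jz^*y-j^2|z|^2)}$. Using $\zeta=(q^{-1}-q)|z|^2$, we find for $j,l\in\{0,1\}$ that
\begin{align}
e^{jl\zeta}(x|R_{j+l}|y)={}&(1-q)K_j(x)^*K_l(y)\nonumber\\
&\times e^{q(x+jd)^*(y+ld)} .
\end{align}
The right-hand side is a Gram kernel in the pairs $(j,x)$ and $(l,y)$. A product of such kernels over the modes is again a Gram kernel, and coherent states span a dense subspace. This proves eq.~(\ref{pos}).

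Now define
\begin{equation}
M'=\begin{pmatrix}a_1R_0&-\sqrt{a_0a_1}\,R_1\\-\sqrt{a_0a_1}\,R_1&a_0R_2\end{pmatrix}.
\end{equation}
Phase-space inversion about the point $(z_k)$ maps $R_j$ to $R_{2-j}$. Combined with an exchange of the blocks and a sign change, it shows that $M'$ is unitarily equivalent to $M$.

For $0\le\eta<1$, the diagonal coefficients of $M+\eta M'$ have product $a_0a_1(1-\eta)^2+\eta$. The off-diagonal coefficient is $(1-\eta)\sqrt{a_0a_1}$. By eq.~(\ref{pos}), $M+\eta M'\ge0$ if we choose $\eta$ so that
\begin{equation}
\eta/(1-\eta)^2=a_0a_1(e^\zeta-1).
\end{equation}
Then $-M\le\eta M'$, so $N\le\eta(1+N)$. This is equivalent to $N(1+N)\le\eta/(1-\eta)^2$, the right half of eq.~(\ref{negbounds}).

Equations (\ref{floor}) and (\ref{negbounds}) show that, at any finite temperature and any fixed $\Gamma>0$, the negativity is bounded below by a positive constant independent of $n$. It therefore cannot decay as $1/n$, and it survives the continuum limit (\ref{cont}). We have not repeated the numerics of Ref.~\cite{salamon17} and do not identify the origin of the trend reported there.

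\subsection{Dependence on environment size -- concurrence and entanglement cost}

The weight of the lattice $p+\mathbb Z$ in the distribution (\ref{pdist}) is a Jacobi theta function. By Poisson summation,
\begin{equation}
\Theta(p)=\sum_j\varrho(p+j)=1+2\sum_{l\ge1}e^{-\pi^2l^2/2v}\cos2\pi lp .
\label{theta}
\end{equation}
The overlap $\xi_0$ of Sec.~\ref{sec4} for this lattice is
\begin{equation}
\xi_0(p)=e^{-v/2}\,\frac{\Theta(p+1/2)}{\Theta(p)} .
\end{equation}
Let $E$ stand for $C$ or for $E_F=E_C$, and let $G$ be the corresponding function (\ref{G}). For any number of modes and any $T\ge0$,
\begin{equation}
E_-\equiv\int_0^1\!dp\,\Theta(p)\,G\big(\xi_0(p)\big)\le E(\sigma)\le G(e^{-v/2})\equiv E_+ .
\label{main}
\end{equation}
Both bounds depend on the bath only through $v$. We show in Sec.~\ref{sec5c} that neither can be improved at any $v$, and that for $v\le2$
\begin{equation}
1-E_-/E_+\le40\,v^{-2}e^{-\pi^2/v}.
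\label{gap}
\end{equation}

The upper bound in eq.~(\ref{main}) is the average entanglement of the Gaussian decomposition. For the lower bound we follow the standard strategy of bounding the pure-state entanglement by an expectation value \cite{guhne07}. Equation (\ref{ur}) supplies the required observable.

By the Stone-von Neumann theorem, a bath state is a vector-valued function $\phi(p)$ on which $P$ acts by multiplication and $u$ by a unit shift. For $p\in[0,1)$ let
\begin{equation}
\Theta_\phi(p)=\sum_j\|\phi(p+j)\|^2 .
\end{equation}
Let $\xi_\phi(p)$ and $\mu_\phi(p)$ be the quantities (\ref{ximu}) for the normalized sequence $\|\phi(p+j)\|/\sqrt{\Theta_\phi(p)}$. Then $|\langle\phi|u|\phi\rangle|\le\int_0^1\Theta_\phi\xi_\phi\,dp$. Since $G$ is decreasing and concave,
\begin{equation}
G\big(|\langle\phi|u|\phi\rangle|\big)\ge\int_0^1dp\,\Theta_\phi\,G(\xi_\phi).
\label{step1}
\end{equation}

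With $S=\sqrt{1-\xi_0^2}$, eq.~(\ref{ur}) reads
\begin{equation}
\sqrt{1-\xi_\phi^2}\ge S-(\xi_0/S)(\mu_\phi-\xi_0).
\end{equation}
As $\Phi$ is increasing and convex, this implies
\begin{equation}
G(\xi_\phi)\ge G(\xi_0)-L(p)(\mu_\phi-\xi_0).
\label{step2}
\end{equation}
The coefficient $L=\kappa\Phi'(\kappa S)\xi_0/S$ is non-negative, bounded and independent of $\phi$.

Insert eq.~(\ref{step2}) into eq.~(\ref{step1}) and average over any decomposition of $R$. Both $\Theta_\phi$ and $\Theta_\phi\mu_\phi$ are linear in $\|\phi(p)\|^2$, whose average is $\varrho(p)$. On each lattice $\varrho(p+j)=\Theta(p)\psi_j^2$, and $\mu=\xi_0$ for $\psi$. So $\Theta_\phi$ averages to $\Theta$ and $\Theta_\phi\mu_\phi$ to $\Theta\xi_0$. The term containing $L$ cancels, and what remains is $E_-$. This proves eq.~(\ref{main}).

\subsection{Optimality and width of the bounds \label{sec5c}}

At $T=0$ the state is pure and $E=E_+$, for every $v$. This is the size independence at zero temperature found in Ref.~\cite{salamon17}.

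The lower bound is approached by a single mode with $\nu\to\infty$ and $|z|^2=v\nu$. In this case $R$ is a mixture of the wave functions $e^{-iyp}\sqrt{\varrho(p)}$. The weight $\gamma(y)$ is Gaussian, with variance $\tau=v(\nu^2-1)$. For $y\in[0,2\pi)$ and $\lambda\in[0,1)$, form the superpositions
\begin{align}
\phi_{y,\lambda}(p)&=e^{-iyp}\,\Omega_y(p-\lambda)\sqrt{\varrho(p)},\nonumber\\
\Omega_y(p)&=\sum_j\sqrt{\gamma(y+2\pi j)}\;e^{-2\pi ijp}.
\end{align}
These are grid states similar to those of Ref.~\cite{gkp01}. Integration over $\lambda$ removes the cross terms, so $R=\int dy\,d\lambda\,|\phi_{y,\lambda}\rangle\langle\phi_{y,\lambda}|$.

Regard $|\Omega_y(p-\lambda)|^2\Theta(p)$ as a joint probability density of $y$, $\lambda$ and $p\in[0,1)$. The marginal of $p$ is $\Theta$, and the marginal of $(y,\lambda)$ is $\|\phi_{y,\lambda}\|^2$. Since $\Omega_y$ is periodic, $|\langle u\rangle|$ in the normalized state $\phi_{y,\lambda}$ is the mean of $\xi_0(p)$ conditional on $(y,\lambda)$. Furthermore,
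\begin{equation}
\big\langle e^{2\pi i(p-\lambda)}\big\rangle=\int_{\mathbb R}dy\sqrt{\gamma(y)\gamma(y+2\pi)}=e^{-\pi^2/2\tau}\to1 .
\end{equation}
Hence $p-\lambda\to0$ modulo one in probability. As $\xi_0$ is continuous and periodic, its conditional mean differs from $\xi_0(p)$ by an amount which tends to zero in mean. The average entanglement of this decomposition therefore tends to $E_-$.

Both bounds in eq.~(\ref{main}) are thus optimal. They never coincide, because $G$ is strictly concave and $\xi_0(p)$ is non-constant with mean $\bar\xi=e^{-v/2}$ under $\Theta$. So the entanglement cost is not a function of the fidelity alone, and the Gaussian decomposition is not always the best one.

It remains to prove eq.~(\ref{gap}). Let $S_+=\sqrt{1-\bar\xi^2}$ and $S_-=\int_0^1\Theta S\,dp\le S_+$. Jensen's inequality and eq.~(\ref{scal}) give $E_-/E_+\ge(S_-/S_+)^2$ for both measures. The identity $(1-\xi_0\bar\xi)^2-S^2S_+^2=(\xi_0-\bar\xi)^2$ implies
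\begin{equation}
1-\xi_0\bar\xi-SS_+\le\frac{(\xi_0-\bar\xi)^2}{1-\bar\xi}.
\end{equation}
Averaging with the weight $\Theta$, we obtain
\begin{equation}
1-\frac{E_-}{E_+}\le2\Big(1-\frac{S_-}{S_+}\Big)\le\frac{2\Delta}{(1-\bar\xi)(1-\bar\xi^2)},
\end{equation}
where the variance of $\xi_0$ is
\begin{equation}
\Delta=e^{-v}\int_0^1dp\,\frac{[\Theta(p+1/2)-\Theta(p)]^2}{\Theta(p)} .
\end{equation}
By eq.~(\ref{theta}), the numerator integrates to $8\sum e^{-\pi^2l^2/v}$, summed over odd $l\ge1$. For $v\le2$ we have $e^{-\pi^2/2v}<0.09$ and so $\Theta>0.81$. Hence $\Delta\le10e^{-v}e^{-\pi^2/v}$. Together with $(1-e^{-v/2})(e^v-1)\ge v^2/2$, this gives eq.~(\ref{gap}).

If the qubit coherence is at least $0.7$, then $v\le\Gamma<0.72$ and the right-hand side of eq.~(\ref{gap}) is below $10^{-4}$. This covers the range of coherence plotted for the quantum dot in Ref.~\cite{salamon17}. Throughout this range,
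\begin{equation}
E_C\simeq h\left(\frac{1+\sqrt{1-\kappa^2(1-e^{-v})}}2\right)
\label{ec}
\end{equation}
and $C\simeq\kappa\sqrt{1-e^{-v}}$, each with a relative error below $10^{-4}$, for every $n$. To this accuracy the measure of Ref.~\cite{roszak20} is the squared concurrence, and it determines the number of Bell pairs needed to prepare the state.

\subsection{Temperature dependence}

Let $W=\sum_k\hbar\omega_k|z_k|^2$. This is the energy gained by the bath when the qubit is in state $|1\rangle$, and it does not depend on $T$. For $k_BT\gg\hbar\omega_{\max}$, both $4v$ and $\zeta$ equal $2W/k_BT$ up to relative corrections of order $(\hbar\omega_{\max}/k_BT)^2$. The two sides of eq.~(\ref{negbounds}) then meet for $k_BT\gg W$, and
\begin{equation}
N=\frac{2a_0a_1W}{k_BT}\left[1+O\!\left(\frac W{k_BT}\right)+O\!\left(\frac{\hbar^2\omega_{\max}^2}{k_B^2T^2}\right)\right].
\end{equation}
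The constants in the error terms are absolute, so the formula is uniform in $n$. The decay is $1/T$, much slower than the fit of Ref.~\cite{salamon17}. In this limit $N\simeq\kappa^2(1-F)$, which confirms the proportionality conjectured in Ref.~\cite{strzalka20} for a hot bosonic bath. At $T=0$ one has instead $N=\kappa\sqrt{1-F}/2$.

Since $v\simeq W/2k_BT$, the gap (\ref{gap}) is exponentially small in $T$. Equation (\ref{ec}) is therefore correct to all orders in $1/T$, even though the qubit is then almost completely dephased. Its leading term is
\begin{equation}
E_C\simeq\frac{a_0a_1W}{2k_BT}\log_2\frac{k_BT}W .
\end{equation}
By contrast, $E_D\le\log_2(1+2N)=O(1/T)$. The fraction $E_D/E_C$ of the invested entanglement which can be recovered thus vanishes at least as fast as $1/\ln T$.

\section{Conclusion \label{sec6}}

We have determined how the entanglement generated during pure dephasing by a thermal bosonic bath depends on the size and temperature of the bath. The relevant quantity is the sum $v$, obtained from the decoherence exponent by replacing $\coth$ with $\tanh$. It has a positive continuum limit, so a large environment does not remove the entanglement. The negativity is bounded away from zero uniformly in the number of modes and decays as $1/T$.

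For the concurrence and the entanglement cost we have found the optimal bounds in terms of $v$, or equivalently of the fidelity between the conditional bath states. We have not obtained a closed formula for the position of a general bath between these bounds, and our two bounds on the negativity meet only at high temperature. For the entanglement cost, however, the remaining freedom is exponentially small in $1/v$. It is negligible for weak or moderate decoherence, and at sufficiently high temperature for any coupling.

\begin{thebibliography}{99}
\bibitem{eisert02} J. Eisert and M. B. Plenio, Phys. Rev. Lett. \textbf{89}, 137902 (2002).
\bibitem{pernice11} A. Pernice and W. T. Strunz, Phys. Rev. A \textbf{84}, 062121 (2011); arXiv:1109.0147.
\bibitem{roszak15} K. Roszak and {\L}. Cywi\'nski, Phys. Rev. A \textbf{92}, 032310 (2015); arXiv:1506.05729.
\bibitem{salamon17} T. Salamon and K. Roszak, Phys. Rev. A \textbf{96}, 032333 (2017); arXiv:1704.08180.
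\bibitem{tufarelli12} T. Tufarelli, arXiv:1209.1837.
\bibitem{rzepkowski20} B. Rzepkowski and K. Roszak, arXiv:2002.10901.
\bibitem{strzalka26} M. Strza{\l}ka, N. Peters, L. Ares, J. Sperling, and K. Roszak, arXiv:2610.36936.
\bibitem{strzalka20} M. Strza{\l}ka, D. Kwiatkowski, {\L}. Cywi\'nski, and K. Roszak, arXiv:1911.08867.
\bibitem{roszak20} K. Roszak, Phys. Rev. Research \textbf{2}, 043062 (2020); arXiv:1912.07317.
\bibitem{adesso26} G. Adesso and K. Fang, arXiv:2612.26557.
\bibitem{wolf04} M. M. Wolf, G. Giedke, O. Kr\"uger, R. F. Werner, and J. I. Cirac, Phys. Rev. A \textbf{69}, 052320 (2004).
\bibitem{vidal02} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\bibitem{bennett96} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A \textbf{54}, 3824 (1996).
\bibitem{wootters98} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
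\bibitem{yamasaki24} H. Yamasaki, K. Kuroiwa, P. Hayden, and L. Lami, arXiv:2401.09554.
\bibitem{shor02} P. W. Shor, J. Math. Phys. \textbf{43}, 4334 (2002).
\bibitem{vdc02} G. Vidal, W. D\"ur, and J. I. Cirac, Phys. Rev. Lett. \textbf{89}, 027901 (2002).
\bibitem{zak67} J. Zak, Phys. Rev. Lett. \textbf{19}, 1385 (1967).
\bibitem{massar08} S. Massar and P. Spindel, Phys. Rev. Lett. \textbf{100}, 190401 (2008); arXiv:0710.0723.
\bibitem{busch16} P. Busch, J. Kiukas, and R. F. Werner, arXiv:1604.00566.
\bibitem{hlp} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities}, 2nd ed. (Cambridge University Press, 1952).
\bibitem{guhne07} O. G\"uhne, M. Reimpell, and R. F. Werner, Phys. Rev. Lett. \textbf{98}, 110502 (2007).
\bibitem{gkp01} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
\end{thebibliography}

\end{document}
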